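# A short proof of the Penkov–Styrkas theorem on tensor representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penkov and Styrkas determined the simple constituents, indecomposable summands and socle filtrations of the tensor representations of $\mathfrak{gl}_\infty$, $\mathfrak{sl}_\infty$, $\mathfrak{so}_\infty$ and $\mathfrak{sp}_\infty$. We prove their theorem for all four Lie algebras at once, from one lemma. The lemma writes down an element of the enveloping algebra that carries a given nonzero tensor to a given traceless tensor with the same Young symmetry. Nothing is used from invariant theory or from the representation theory of finite-dimensional Lie algebras.

## 1. The theorem

Let $\Bbbk$ be a field of characteristic zero. Let $V$ have basis $\xi_i$, $i\in\mathbb Z\setminus\{0\}$, and let $V_*$ be the span of the dual vectors $\xi_i^*$. Then $\mathfrak{gl}_\infty=V\otimes V_*$ is the Lie algebra of matrices with finitely many nonzero entries. We treat three cases together.

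* **Case A.** Here $\mathfrak g=\mathfrak{gl}_\infty$ or $\mathfrak{sl}_\infty$. Give $W=V\oplus V_*$ the symmetric form for which $V$ and $V_*$ are isotropic and $(\xi_i,\xi_j^*)=\delta_{ij}$. Put $T=V^{\otimes p}\otimes V_*^{\otimes q}$, $d=p+q$ and $G=S_p\times S_q$.
* **Cases O and Sp.** Give $W=V$ the symmetric, respectively alternating, form with $(\xi_i,\xi_{-i})=1$ for $i>0$ and $(\xi_i,\xi_j)=0$ for $i+j\ne0$. Let $\mathfrak g=\mathfrak{so}_\infty$, respectively $\mathfrak{sp}_\infty$, be the subalgebra of $\mathfrak{gl}_\infty$ preserving the form. Put $T=V^{\otimes d}$ and $G=S_d$.

In each case $T=W_1\otimes\dots\otimes W_d$, where each $W_i$ is $V$ or $V_*$. The group $G$ permutes the $d$ tensor slots and commutes with $\mathfrak g$. Highest weights refer to the upper triangular matrices in $\mathfrak g$ for the order $1\prec2\prec\dots\prec-2\prec-1$, as in [PS].

An *$r$-matching* is a set $M$ of $r$ disjoint pairs of slots. In case A each pair must join a $V$-slot to a $V_*$-slot. Applying the form to each pair of $M$ gives a $\mathfrak g$-homomorphism $c_M$ from $T$ to tensors of rank $d-2r$. Put
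$$F^r=\bigcap_{|M|=r}\ker c_M,\qquad K=F^1 .$$
Elements of $K$ are called *traceless*. Let $\ell=\min(p,q)$ in case A and $\ell=\lfloor d/2\rfloor$ otherwise. Then $F^0=0$ and $F^{\ell+1}=T$.

The simple $G$-modules are $H_\nu=\Bbbk G\,e_\nu$, where $e_\nu$ is a Young idempotent. The label $\nu$ is a pair $(\lambda;\mu)$ of partitions of $p$ and $q$ in case A, and a partition $\lambda$ of $d$ otherwise. Put
$$T_\nu=e_\nu T,\qquad \Gamma_\nu=e_\nu K=T_\nu\cap K .$$
Thus $T_\nu$ is $\mathbb S_\lambda V\otimes\mathbb S_\mu V_*$ in case A and $\mathbb S_\lambda V$ otherwise. We take $e_\nu$ to be a scalar multiple of (column antisymmetrizer)$\cdot$(row symmetrizer). Other conventions give conjugate idempotents, hence isomorphic modules.

Write $\operatorname{soc}^r$ for the socle filtration, with $\operatorname{soc}^0=0$, and $N^\lambda_{\alpha,\beta}$ for the Littlewood–Richardson coefficients.

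**Theorem** (Penkov–Styrkas).

**(a)** *The $\mathfrak g$-module $\Gamma_\nu$ is a simple highest weight module. Its highest weight is $\sum\lambda_i\varepsilon_i-\sum\mu_i\varepsilon_{-i}$ in case A and $\sum\lambda_i\varepsilon_i$ otherwise. As $(\mathfrak g,G)$-modules, $K\cong\bigoplus_\nu\Gamma_\nu\otimes H_\nu$.*

**(b)** *We have $T\cong\bigoplus_\nu T_\nu\otimes H_\nu$, and each $T_\nu$ is indecomposable with socle $\Gamma_\nu$.*

**(c)** *We have $\operatorname{soc}^rT=F^r$ for all $r$, and $T$ has Loewy length $\ell+1$.*

**(d)** *The layer $\operatorname{soc}^{r+1}T_\nu/\operatorname{soc}^rT_\nu$ is the direct sum of $m_{\nu'}$ copies of $\Gamma_{\nu'}$, over all $\nu'=(\lambda';\mu')$ in case A and all $\nu'=\lambda'$ otherwise, where*
$$m_{\nu'}=\begin{cases}
\sum_{|\gamma|=r}N^\lambda_{\lambda',\gamma}\,N^\mu_{\mu',\gamma}&\text{in case A},\\[2pt]
\sum_{|\gamma|=r}N^\lambda_{\lambda',\,2\gamma}&\text{in case O},\\[2pt]
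\sum_{|\gamma|=r}N^\lambda_{\lambda',\,(2\gamma)^\top}&\text{in case Sp}.
\end{cases}$$

This comprises Theorems 2.1–2.3, 3.1–3.3 and 4.1–4.3 of [PS] and their corollaries. In case O, [PS] assumes $\Bbbk$ algebraically closed in order to bring the form to the shape above.

## 2. Earlier proofs, and what is new

The proof in [PS] has three ingredients.

1. *Simplicity of $\Gamma_\nu$.* This is deduced from Weyl's theorem on traceless tensors in finite rank [W, FH]. That theorem is in turn derived from the first fundamental theorem of invariant theory and the double commutant theorem.
2. *A non-splitting argument*, showing that $\operatorname{soc}^rT$ is no larger than $F^r$. It analyses projections in rank $n$ as $n\to\infty$.
3. *The stable branching rules* for the classical groups [HTW], which are quoted to obtain (d).

The simplest later treatments I know are those of Penkov–Serganova and Sam–Snowden. Penkov and Serganova [PSe, Theorem 4.1] replace ingredient 2 by a shorter argument, using the absence of invariant tensors and restriction to finite rank. Sam and Snowden [SS, §§3–4] identify the categories of tensor modules with categories of representations of Brauer diagram categories, one family at a time. Socles and multiplicities can be read from these equivalences. Both treatments keep Weyl's theorem as an input and add a separate argument in infinite rank.

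**What is new** here is the proof, and specifically the Lemma of §3. It replaces ingredients 1 and 2 together by two applications of the Leibniz rule. Part (c) then follows formally, and a direct description of the layers removes ingredient 3. We use neither Weyl's theorem, nor Schur–Weyl duality, nor complete reducibility in finite rank, nor an equivalence of categories.

Several supporting ideas are known. Moving a tensor onto unused basis vectors, as in Step 1 below, is a standard device in this subject; compare [PSe, SS]. Contractions are used to embed layers of a filtration in [Hr]. The induced modules in (4) are familiar from Brauer algebras [HW, SS]. The key addition is Step 2, an explicit formula that leads from the unused vectors back to an arbitrary traceless tensor.

We quote only the following textbook facts about symmetric groups. The last two serve only to express the answer in (d) by Littlewood–Richardson coefficients.

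**(S1)** The right ideal $e_\nu\Bbbk G$ is minimal. For every $G$-module $Y$, the map $\bigoplus_\nu e_\nu Y\otimes H_\nu\to Y$, $y\otimes h\mapsto hy$, is an isomorphism. In particular, $\dim e_\nu Y$ is the multiplicity of $H_\nu$ in $Y$. (These follow from the split semisimplicity of $\Bbbk G$; see [FH, Lecture 4].)

**(S2)** The multiplicity of $H_\lambda$ in $\operatorname{Ind}_{S_m\times S_n}^{S_{m+n}}(H_\alpha\otimes H_\beta)$ is $N^\lambda_{\alpha,\beta}$ [M, I.7].

**(S3)** For the diagonal subgroup $S_r\subset S_r\times S_r$, and for the stabilizer $S_2\wr S_r\subset S_{2r}$ of a perfect matching,
$$\operatorname{Ind}_{S_r}^{S_r\times S_r}\mathbf 1\cong\bigoplus_{|\gamma|=r}H_\gamma\otimes H_\gamma,\qquad
\operatorname{Ind}_{S_2\wr S_r}^{S_{2r}}\mathbf 1\cong\bigoplus_{|\gamma|=r}H_{2\gamma}.$$
The first is the decomposition of the regular bimodule. The second is [M, VII (2.4)].

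## 3. The lemma

For $v,w\in W$ define an operator on $W$ by
$$X(v,w)\,y=(y,w)\,v-(v,y)\,w .$$
It preserves the form, so in cases O and Sp it lies in $\mathfrak g$. In case A, if $v\in V$ and $w\in V_*$, then $X(v,w)=-X(w,v)$ is the action of $v\otimes w\in\mathfrak{gl}_\infty$. This element lies in $\mathfrak{sl}_\infty$ when $(v,w)=0$. Every operator used below is of this kind, so it lies in $\mathfrak g$.

For a basis vector $\beta$ of $W$, let $\beta^\vee\in W$ be the vector such that $(y,\beta^\vee)$ is the $\beta$-coordinate of $y$. In case A, $\vee$ interchanges $\xi_i$ and $\xi_i^*$. Otherwise $\xi_i^\vee=\pm\xi_{-i}$.

**Lemma.** *If $0\ne x\in T_\nu$ and $u\in\Gamma_\nu$, then $u\in U(\mathfrak g)\,x$.*

*Proof.* Let $E\subset W$ be spanned by the basis vectors whose index has absolute value at most $n$. Take $n$ so large that $x$ and $u$ lie in $T_E=T\cap E^{\otimes d}$. For $1\le i\le d$, let $a_i$ be the basis vector of $W_i$ with index $n+i$, and let $b_i=a_i^\vee$. Then
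$$(a_i,a_j)=0,\qquad (a_i,b_j)=\delta_{ij},\qquad a_i,b_i\perp E .$$
Put $a=a_1\otimes\dots\otimes a_d$. The tensors $\sigma a$, $\sigma\in G$, are linearly independent.

**Step 1.** *There are $P\in U(\mathfrak g)$ and $0\ne g\in\Bbbk G$ with $Px=ga$.*

Choose a basis monomial $\beta_1\otimes\dots\otimes\beta_d$ that occurs in $x$, and put
$$P=X(a_d,\beta_d^\vee)\cdots X(a_1,\beta_1^\vee).$$
The operator $X(a_i,\beta_i^\vee)$ sends $y\in E$ to $(y,\beta_i^\vee)\,a_i$ and kills every $a_j$. So when $P$ acts on $T_E$ by the Leibniz rule, its $d$ factors must act in $d$ different slots. This gives
$$P(y_1\otimes\dots\otimes y_d)=\sum_{\sigma\in S_d}\ \prod_{i=1}^d\,(y_{\sigma(i)},\beta_i^\vee)\ \sigma a ,$$
where $\sigma a$ has $a_i$ in slot $\sigma(i)$. In case A the terms with $\sigma\notin G$ vanish, since $V$ and $V_*$ are isotropic. Hence $Px=ga$ with $g\in\Bbbk G$. The coefficient of $1$ in $g$ is the coefficient of the chosen monomial in $x$, so $g\neq0$.

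**Step 2.** *There is a linear map $Q\colon T_E\to U(\mathfrak g)$ with $Q(z)\,a=z$ for every traceless $z\in T_E$.*

For $v=v_1\otimes\dots\otimes v_d$ with $v_i\in E\cap W_i$, put
$$Q(v)=X(v_d,b_d)\cdots X(v_1,b_1).$$
This is multilinear in the $v_i$, so it defines a linear map on $T_E$.

The operator $X(v_k,b_k)$ sends $a_k$ to $v_k$, kills the other $a_j$, and sends $y\in E$ to $-(v_k,y)\,b_k$. Writing $t_k=v_1\otimes\dots\otimes v_k\otimes a_{k+1}\otimes\dots\otimes a_d$, we get
$$X(v_k,b_k)\,t_{k-1}=t_k-\sum_{j=1}^{k-1}(v_k,v_j)\,s_{jk},$$
where $s_{jk}$ is $t_{k-1}$ with $v_j$ replaced by $b_k$. Since $t_0=a$ and $t_d=v$,
$$Q(v)\,a=v-\sum_{1\le j<k\le d}(v_k,v_j)\;X(v_d,b_d)\cdots X(v_{k+1},b_{k+1})\,s_{jk}. \tag{1}$$
The $(j,k)$ term of (1) is $(v_k,v_j)$ times a multilinear function of the $v_i$ with $i\ne j,k$. As a linear function of $v$, it therefore factors through the contraction of slots $j$ and $k$. So it vanishes on traceless tensors, which proves Step 2.

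**Conclusion.** Write $e=e_\nu$. Since $ex=x$, we have $ega=ePx=Px=ga$, and so $eg=g$. Thus $g$ is a nonzero element of the minimal right ideal $e\,\Bbbk G$, and $gh=e$ for some $h\in\Bbbk G$. The tensor $hu\in T_E$ is traceless. Therefore
$$Q(hu)\,P\,x=Q(hu)\,g\,a=g\,Q(hu)\,a=ghu=eu=u .\qquad\blacksquare$$

## 4. Proof of the theorem

### Parts (a) and (b)

Consider the monomial that has $\xi_i$ in the slots of row $i$ of $\lambda$ and, in case A, has $\xi^*_{-i}$ in the slots of row $i$ of $\mu$. Its factors are mutually orthogonal, so it is traceless. Applying $e_\nu$ gives a nonzero multiple of a product of wedges, one for each column:
$$\xi_1\wedge\dots\wedge\xi_m\qquad\text{or}\qquad\xi^*_{-1}\wedge\dots\wedge\xi^*_{-m}.$$
Each wedge is killed by the strictly upper triangular matrices. So $\Gamma_\nu$ contains a nonzero highest weight vector of the stated weight.

By the Lemma, every nonzero submodule of $T_\nu$ contains $\Gamma_\nu\neq0$. Hence $\Gamma_\nu$ is simple, it is the socle of $T_\nu$, and $T_\nu$ is indecomposable. The two decompositions are (S1) for $Y=K$ and $Y=T$. This proves (a) and (b). Comparing the decompositions also gives
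$$\operatorname{soc}T=K. \tag{2}$$

### Part (c)

Fix $0\le r\le\ell$. Let $T'$ be the common target of the maps $c_M$ with $|M|=r$. Let $K'$ be its traceless part and $G'$ its group of slot permutations. The map
$$C=(c_M)_M\colon\ T\longrightarrow\bigoplus_{|M|=r}T'$$
has kernel $F^r$, so it embeds $T/F^r$ in $\bigoplus T'$. The $(r+1)$-fold contractions are exactly the $r$-fold contractions followed by one more. Hence $F^{r+1}=C^{-1}(\bigoplus K')$.

By (2), $\bigoplus K'$ is the socle of $\bigoplus T'$. The socle of a submodule is its intersection with the socle of the ambient module. So $\operatorname{soc}(T/F^r)=F^{r+1}/F^r$, and by induction $\operatorname{soc}^rT=F^r$ for all $r$.

We claim that $C$ induces an isomorphism
$$L:=F^{r+1}/F^r\ \xrightarrow{\ \sim\ }\ \bigoplus_{|M|=r}K'. \tag{3}$$
Only surjectivity remains to be shown. Given $M$ and $u\in K'$, choose $n$ larger than the absolute value of every index occurring in $u$. Form $\tilde u\in T$ by putting $u$ in the slots outside $M$, and $\xi_{n+s}\otimes\xi_{n+s}^\vee$ in the $s$-th pair of $M$, for $1\le s\le r$. Then $c_M\tilde u=u$.

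Contraction along a pair not in $M$ kills $\tilde u$, because it either contracts two slots of $u$ or pairs orthogonal vectors. Every $r$-matching other than $M$ contains such a pair. So $C\tilde u$ equals $u$ in the summand $M$ and $0$ in the others. In particular $\tilde u\in F^{r+1}$, and (3) follows.

Since $K'\ne0$, the layers with $0\le r\le\ell$ are all nonzero. So the Loewy length is $\ell+1$.

### Part (d)

The group $G$ permutes the summands of (3) as it permutes the $r$-matchings, hence transitively. Fix one matching $M$. Let $G''\subset G$ be the subgroup that moves only the slots of $M$. It is $S_r\times S_r$ in case A and $S_{2r}$ otherwise. The stabilizer of $M$ is $G'\times B$, where $B\subset G''$ is the diagonal $S_r$ in case A and $S_2\wr S_r$ otherwise.

On the summand $K'$ indexed by $M$, the group $G'$ acts in the usual way and $B$ acts by a character $\theta$. Permuting whole pairs does not change $c_M$. Reversing a pair leaves $c_M$ unchanged in case O and changes its sign in case Sp. So $\theta$ is trivial in cases A and O, and is the restriction of the sign character of $S_{2r}$ in case Sp.

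Put $R=\operatorname{Ind}_B^{G''}\theta$. Induction in stages, together with part (a) for $K'$, gives
$$L\ \cong\ \operatorname{Ind}_{G'\times B}^{G}(K'\otimes\theta)\ \cong\ \bigoplus_{\nu'}\Gamma_{\nu'}\otimes\operatorname{Ind}_{G'\times G''}^{G}(H_{\nu'}\otimes R). \tag{4}$$
By (S3), and because tensoring with the sign character transposes partitions, $R$ is
$$\bigoplus_{|\gamma|=r}H_\gamma\otimes H_\gamma\quad(\text{A}),\qquad
\bigoplus_{|\gamma|=r}H_{2\gamma}\quad(\text{O}),\qquad
\bigoplus_{|\gamma|=r}H_{(2\gamma)^\top}\quad(\text{Sp}).$$

Since $T_\nu=e_\nu T$ is a direct summand of $T$, its layer $\operatorname{soc}^{r+1}T_\nu/\operatorname{soc}^rT_\nu$ is $e_\nu L$. By (4) and (S1), this is a direct sum of modules $\Gamma_{\nu'}$, each taken as many times as $H_\nu$ occurs in $\operatorname{Ind}_{G'\times G''}^G(H_{\nu'}\otimes R)$. By (S2) that number is $m_{\nu'}$. For $r>\ell$, the layer and all the $m_{\nu'}$ are zero. The theorem is proved. $\blacksquare$

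## 5. Two remarks on scope

**Larger Lie algebras.** Apart from the statement about highest weights, the proof uses two properties of $\mathfrak g$. It preserves the form and the spaces $W_i$, and its image in $\operatorname{End}W$ contains the operators $X(v,w)$ used in §3. So the rest of the theorem holds for every Lie algebra acting in this way.

This covers the extension to root-reductive Lie algebras in [PS, §5]. There the Lie algebra has an ideal $\mathfrak k=\mathfrak{sl}_\infty$, $\mathfrak{so}_\infty$ or $\mathfrak{sp}_\infty$. The $\mathfrak k$-invariant pairing is unique up to a scalar, so the larger algebra preserves it after $V$ is twisted by a character. Such a twist does not change the submodules of $T$.

**Arbitrary dimension.** The proof also covers the setting of [PSe], that of nondegenerate pairings and forms on complex spaces of any infinite dimension, again apart from highest weights. Take $E$ to be a finite-dimensional nondegenerate subspace supporting the given tensors, compatible with $V\oplus V_*$ in case A. Define $\beta^\vee$ using any basis of $E$, likewise compatible in case A. Choose the pairs $a_i,b_i$, and the pairs inserted in the proof of (3), as mutually orthogonal hyperbolic pairs in $E^\perp$. Then $\Gamma_\nu\ne0$ because it contains $e_\nu a$, and the remaining arguments are unchanged.
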